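\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\renewcommand\H{\mathbb H}
\newcommand\K{\mathbb K}
\newcommand\D{\mathbb D}
\newcommand\Gr{\mathbb G}
\newcommand\SO{{\rm SO}}
\newcommand\SU{{\rm SU}}
\newcommand\U{{\rm U}}
\newcommand\Sp{{\rm Sp}}
\newcommand\Spin{{\rm Spin}}
\newcommand\LE{{\rm E}}
\newcommand\LF{{\rm F}}
\newcommand\LG{{\rm G}}
\newcommand\eS{{\rm S}}
\newcommand\h{\mathfrak h}
\newcommand\fl{\mathfrak l}
\newcommand\z{\mathfrak z}
\newcommand\ph{\varphi}
\DeclareMathOperator\rk{rk}
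\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\im{Im}

\begin{document}

\title{Infinitesimally polar actions on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isometric action is infinitesimally polar if all its slice representations are polar, or equivalently, if its orbit space is a Riemannian orbifold. We classify these actions on the compact symmetric spaces of rank greater than one with simple isometry group. Besides the hyperpolar actions, the actions of cohomogeneity two and the almost free actions, there are five infinite series and three actions on $\LE_6/\LF_4$. Their cohomogeneity is at most six.
\end{abstract}

\maketitle

\section{Introduction and main results}

An isometric action of a compact Lie group $H$ on a Riemannian manifold $M$ is called \emph{infinitesimally polar} if all of its slice representations are polar. Lytchak and Thorbergsson~\cite{lt} showed that this happens precisely when $M/H$ is a Riemannian orbifold. The purpose of this article is to classify such actions on the compact symmetric spaces of higher rank with simple isometry group.

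There are three obvious sources of examples. The first consists of the \emph{polar} actions, which have a submanifold, called a section, meeting all orbits orthogonally~\cite{pt}. Among them are the \emph{hyperpolar} actions, whose sections are flat, for instance all actions of cohomogeneity at most one. Secondly, every action of cohomogeneity two is infinitesimally polar, because representations of cohomogeneity at most two are polar~\cite{hsl}. Finally there are the \emph{almost free} actions, whose isotropy groups are finite.

On spheres, the infinitesimally polar actions were classified by Gorodski and Lytchak~\cite{gl}. Gorodski and Kollross~\cite{gk} extended this to all compact symmetric spaces of rank one. In higher rank, Kollross~\cite{polar} proved that nontrivial polar actions are hyperpolar if the isometry group is simple; see \cite{kl}, \cite{lytchak} for Lie groups and for foliations. He had shown earlier~\cite{hyperpolar} that hyperpolar actions of cohomogeneity at least two have the same orbits as \emph{Hermann actions}, that is, actions of symmetric subgroups. Much less is known in higher rank without the assumption that sections exist. The closest work we are aware of is that of Caballero and Rotmeister~\cite{cr}, who study infinitesimally polar actions on the group $\Sp(2)$. Our main result is the following.

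\begin{maintheorem}\label{Main}
Let $M=G/K$ be a simply connected compact symmetric space of rank greater than one, where $G$ is simple, and let $H\subset G$ be a nontrivial closed connected subgroup. The action of $H$ on $M$ is infinitesimally polar if and only if one of the following holds.
\begin{enumerate}
\item[(i)] It is hyperpolar.
\item[(ii)] It is of cohomogeneity two.
\item[(iii)] It is almost free.
\item[(iv)] Up to an isometry of $M$, it is one of the actions in Table~\ref{TMain}.
\end{enumerate}
None of the actions in Table~\ref{TMain} is polar.
\end{maintheorem}

\begin{table}[h]\small
\begin{tabular}{|c|l|l|l|l|}\hline
No. & $M$ & $H$ & $Z$ & Coh.\\ \hline\hline
1 & $\Gr_2(\R^{4l})$, $l\ge2$ & $\Sp(l)$ & & $3$\\ \hline
2 & $\Gr_2(\R^{4l+1})$, $l\ge2$ & $\Sp(l)\cdot Z$ & $1,\ \U(1)$ & $4,3$\\ \hline
3 & $\Sp(n)/\U(n)$, $n\ge2$ & $\Sp(n-1)$ & & $3$\\ \hline
4 & $\SO(2m)/\U(m)$, $m\ge5$ & $\SO(2m-3)$ & & $3$\\ \hline
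5 & $\SU(2m)/\Sp(m)$, $m\ge3$ & $\SU(2m-3)\cdot Z$ & $1,\ T^1,\ T^2,\ T^3$ & $6,5,4,3$\\
 & & & $\SU(2),\ \U(2)$ & $3,3$\\ \hline
6 & $\LE_6/\LF_4$ & $\SU(5)\cdot Z$ & $1,\ T^1,\ T^2$ & $5,4,3$\\ \hline
\end{tabular}
\medskip
\caption{The remaining infinitesimally polar actions}\label{TMain}
\end{table}

In the table, $Z$ lies in the centralizer of the first factor. In No.~5 this centralizer is locally $\U(3)$, and we let it act on $\Lambda^2\C^3\cong\C^3$. In No.~6 it is locally $\U(2)$ and acts on $\C^2$. The group $Z$ is specified by its image: $T^j$ rotates the first $j$ coordinates independently, $\SU(2)$ and $\U(2)$ act on the first two, and the other coordinates are fixed.

Case (iii) is very restricted. It requires $\rk K<\rk G$, and then $H$ is a torus, or $H=\SU(2)$ acts on a real Grassmannian of odd-dimensional subspaces; see Lemma~\ref{TorusS} and the proof of Lemma~\ref{RealIrr}. We do not enumerate the actions in~(ii), for which there is no condition to check. Theorem~\ref{Main} does not cover the compact Lie groups. The next result, on which its proof rests, does apply to them.

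\begin{maintheorem}\label{Sub}
Let $H_1$ be a compact connected group acting effectively and hyperpolarly, with cohomogeneity at least two, on a simply connected irreducible compact symmetric space. If a closed connected subgroup $H\subset H_1$ acts infinitesimally polarly, then it acts almost freely or has the same orbits as~$H_1$.
\end{maintheorem}

Together with \cite{hyperpolar}, Theorem~\ref{Main} shows that large orbifold quotients come from Hermann actions.

\begin{maincorollary}
Let $M$ and $H$ be as in Theorem~\ref{Main}, and assume that $M/H$ is a Riemannian orbifold. If $\dim M/H>6$, then $H$ acts almost freely or is orbit equivalent to a Hermann action. If $\rk K=\rk G$ and $\dim M/H>4$, then $H$ is orbit equivalent to a Hermann action.
\end{maincorollary}

Our method is adapted from~\cite{polar}, where two ideas are combined. One is an a priori dimension bound. The other is that an irreducible representation which is not transitive on the sphere has no polar subgroups with smaller orbits, so that a single slice representation can exclude all subgroups of a given group. In~\cite{polar} the bound comes from the geometry of sections, which is also needed to deal with subgroups acting trivially on a slice. We have no sections. We bound the codimension of the fixed point sets of tori instead, and we carry the information on one slice representation from wall to wall through the affine Weyl group of~$H_1$. This gives Theorem~\ref{Sub}, which extends Theorem~7.3 of~\cite{polar}. The use of fixed points of tori was suggested by Lemma~6.4(iv) of~\cite{polar}; fixed point sets of small codimension play a similar role in~\cite{gkw}.

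Section~\ref{Prelim} collects the tools and verifies the examples. Section~\ref{Crit} gives necessary conditions for infinitesimal polarity, and Section~\ref{Hermann} contains the proof of Theorem~\ref{Sub}. The classification is carried out in Sections~\ref{Grass}, \ref{Struct} and~\ref{Exc}, for the Grassmannians, the other classical spaces and the exceptional spaces.

\section{Preliminaries and examples}\label{Prelim}

\subsection{Notation}
A representation is polar if and only if its restriction to the identity component is. We therefore take all groups to be compact and connected, name them up to coverings, and write $H_p$ for the \emph{identity component} of an isotropy group. By $H'$ we denote the semisimple part of $H$ and by $T$ a maximal torus. We put
\[
\ph(H)=\dim H+\rk H .
\]
This number is even and decreases strictly on passing to a proper subgroup. We have $\ph(\SU(q))=q^2+q-2$, $\ph(\SO(q))\le q^2/2$ and $\ph(\Sp(q))=2q^2+2q$.

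The weights of a real representation are those of its complexification, counted with multiplicity. A weight of multiplicity one is called \emph{simple}. If a torus $S$ fixes $p\in M$, then $c(S,p)$ denotes the number of nonzero weights of $S$ on $T_pM$. Real Grassmannians consist of oriented subspaces.

\subsection{Polar representations}
We use the following two results.

\begin{theorem}[\cite{dadok}, \cite{eh}]\label{Dadok}
Let $L\subset\SO(V)$ be polar without nonzero fixed vectors. Then $V$ is the tangent space of a simply connected symmetric space $G_1/K_1$ of compact type, in such a way that $L\subset K_1$ and both groups have the same orbits.
\end{theorem}

\begin{theorem}[{\cite[Theorem~6]{kp}, \cite[Theorem~6.1]{polar}}]\label{Simons}
Let $L_1\subset\SO(V)$ be irreducible and not transitive on the unit sphere. Then every nontrivial polar subgroup of $L_1$ has the same orbits as $L_1$.
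\end{theorem}

\begin{lemma}\label{Product}
Let $L$ act polarly on an orthogonal sum $V_1\oplus V_2$ of submodules. Then $L$ acts polarly on $V_1$ and $V_2$, and each orbit is the product of an orbit in $V_1$ and an orbit in $V_2$. In particular, every invariant function satisfies $f(gv_1,v_2)=f(v_1,v_2)$ for all $g\in L$.
\end{lemma}

\begin{proof}
We may discard the trivial summand. The $V_i$ are unions of orbits, so they are invariant under the group $K_1$ of Theorem~\ref{Dadok}. This group is the product of the isotropy groups of the irreducible factors of $G_1/K_1$.
\end{proof}

An invariant function violating the last condition will be called a \emph{mixed invariant}. Its existence shows that a representation is not polar. The next estimate is related to the homogeneity rank of~\cite{puttmann}.

\begin{lemma}\label{WeightBound}
A polar representation $V$ of $L$ has at most $\ph(L)$ nonzero weights.
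\end{lemma}

\begin{proof}
Again we may assume that Theorem~\ref{Dadok} applies. Let $S\subset S_1$ be maximal tori of $L$ and $K_1$, let $K_1/K_0=L/L_0$ be a principal orbit, and let $r$ be its codimension. Then $\rk G_1=r+\rk K_0$ and $\dim V^{S_1}=\rk G_1-\rk K_1$. Moreover $\rk K_1-\rk K_0=\rk L-\rk L_0$, since this number is determined by the rational homotopy groups of the orbit. Hence $r\le\rk L+\dim V^S$, and $\dim V\le\dim L+r$ gives the claim.
\end{proof}

\subsection{Horizontal geodesics}
A geodesic is \emph{horizontal} for an action if it is perpendicular to the orbits. By results of Wilking~\cite{wilking} and Lytchak~\cite{lytchak}, see also~\cite{ss}, the dual leaves of an isometric action on a simply connected compact symmetric space are direct factors. For irreducible spaces this means the following.

\begin{theorem}\label{Dual}
If $L$ acts isometrically and not transitively on a simply connected irreducible compact symmetric space, then any two points can be joined by a broken horizontal geodesic.
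\end{theorem}

\begin{corollary}\label{Zero}
In this situation, if a nonzero Killing field induced by $L$ has a zero, then it has a zero at which it acts nontrivially on the normal space of the $L$-orbit.
\end{corollary}

\begin{proof}
Otherwise no horizontal geodesic could leave the zero set.
\end{proof}

\subsection{Representations of low degree}
An irreducible representation of a simple group on $\C^d$ is called \emph{standard} if its image is $\SU(d)$, $\SO(d)$ or $\Sp(d/2)$. By~\cite{ave}, the non-standard ones with $d<\dim L$ are the following, up to automorphisms.
\[\small
\begin{array}{|l|l|l|l|}\hline
L & \text{Representation} & d & \ph(L)\\ \hline\hline
\SU(q) & \Lambda^2\ (q\ge5),\ \eS^2\ (q\ge3) & q(q\mp1)/2 & q^2+q-2\\
\SU(q),\ q=6,7,8 & \Lambda^3 & 20,35,56 & 40,54,70\\
\Sp(q) & \Lambda^2_0\ (q\ge3),\ \Lambda^3_0\ (q=3) & 2q^2-q-1,\ 14 & 2q^2+2q\\
\Spin(q),\ q=7,9,10 & \text{(half-)spin} & 8,16,16 & 24,40,50\\
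\Spin(q),\ 11\le q\le14 & \text{(half-)spin} & 32,32,64,64 & 60,72,84,98\\
\LG_2,\LF_4,\LE_6,\LE_7 & \text{smallest} & 7,26,27,56 & 16,56,84,140\\ \hline
\end{array}
\]
If $d\ge\dim L$, then $\ph(L)\le d+\rk L\le4d/3$. Inspection of the list now gives the next lemma.

\begin{lemma}\label{Low}
Let the simple group $L$ act on $\C^d$ by a non-standard irreducible representation. Then $\ph(L)\le25d/8$, and the following hold.
\begin{enumerate}
\item[(i)] If $\ph(L)\ge4d-8$, then $L=\Spin(7)$ and $d=8$.
\item[(ii)] If $d\ge6$, $\ph(L)\ge2d-4$ and the representation is orthogonal, then $L$ is $\LG_2$, $\Spin(7)$, $\Sp(3)$, $\Spin(9)$ or $\LF_4$, with $d=7,8,14,16,26$, respectively.
\item[(iii)] If $d\ge6$, $\ph(L)\ge2d-4$ and the representation is symplectic, then all weights are simple and $\ph(L)<4d-16$.
\end{enumerate}
\end{lemma}

If $\rk K<\rk G$, a maximal torus of $H$ need not have a fixed point. For a semisimple group $L$, let $S(L)$ be the subtorus of a maximal torus whose Lie algebra is the $(-1)$-eigenspace of the longest element $w_0$ of the Weyl group. Then $\dim S(L)\ge\frac12\rk L$, and the $S(L)$-weights of any representation are symmetric under change of sign.

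\begin{lemma}\label{TorusS}
\begin{enumerate}
\item[(i)] If $L\subset G$ and $G=\SU(n)$ or $\LE_6$, then $S(L)$ has a fixed point on every symmetric space $G/K$.
\item[(ii)] In an irreducible representation of degree $d\ge2$, the highest weight restricts to a simple weight of $S(L)$, and every weight of $S(L)$ has multiplicity at most $d/2$. The zero weight of a maximal torus has multiplicity at most $d/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only the case $\rk K<\rk G$ needs a proof. A generic element $X$ of the Lie algebra of $S(L)$ is conjugate to $-X$. So its conjugate in a closed Weyl chamber of $G$ is fixed by the diagram automorphism. The fixed subspace of this automorphism is conjugate to a Cartan subalgebra of $K$.

(ii) The Lie algebra of $S(L)$ contains the sum of the positive coroots, which gives the first claim. On any other weight space $V_\mu$ of $S(L)$ the simple root vectors have no common kernel. At most two simple roots have the same restriction to $S(L)$, so the higher weight spaces have total dimension at least $\frac12\dim V_\mu$. The same holds for the lower ones, unless $\mu$ is the lowest weight. For a maximal torus the factor $\frac12$ can be omitted.
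\end{proof}

\subsection{The examples}

\begin{proposition}\label{Examples}
The actions in Table~\ref{TMain} are infinitesimally polar, are not polar, and have the stated cohomogeneity. In Nos.~5 and~6, no other subgroup $Z$ of the centralizer gives an infinitesimally polar action of cohomogeneity at least three.
\end{proposition}

\begin{proof}
Let $L$ be the group obtained for $Z=1$. Let $E$ be $\im\H$ in Nos.~1--3, and $\Lambda^2\R^3$, $\Lambda^2\C^3$, $\C^2$ in Nos.~4, 5, 6. Let $B$ be the closed unit ball of~$E$. The centralizer of $L$ acts linearly on $E$. We first describe the slice representations of~$L$.

\emph{Nos.~3--5.} The action of $L$ on $G/K$ has the same slice representations as that of $K$ on $G/L$. The latter space consists of the unit vectors in $\H^n$, or of the orthonormal $3$-frames in $\R^{2m}$ or $\C^{2m}$. By Witt's theorem, the $K$-orbit of a frame is determined by the values on it of the skew form defining~$K$. This identifies the orbit space with $B$. Interior points correspond to principal orbits. Over $\partial B$ the isotropy group is $\U(n-1)$, $\U(m-2)$ or $\Sp(m-2)$, and the slice is its standard module plus the tangent space of~$\partial B$.

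\emph{No.~1.} The three K\"ahler forms of $\H^l$ identify the orbit space with $B$ in the same way. Over $\partial B$ the nontrivial part of the slice is the module $\H^{l-1}$ of $\Sp(l-1)\cdot\U(1)$.

\emph{No.~2.} The orbits of $\SO(4l)\supset L$ are $\eS^{4l-1}$, $\Gr_2(\R^{4l})$, and a family of Stiefel manifolds of $2$-frames. On the first, $L$ is transitive with slice $\H^{l-1}\oplus E$. In each of the others, the $L$-orbits are parametrized by $B$ as in No.~1, and the slice contains $\H^{l-1}$ over $\partial B$. The only further nontrivial summand is the normal plane of $\Gr_2(\R^{4l})$, which is rotated by a circle in the isotropy group.

\emph{No.~6.} The group $\SU(6)\cdot\Sp(1)\supset L$ acts with cohomogeneity one. One isotropy group is $\Sp(3)\cdot\Sp(1)$, with slice $\H^3$, see \cite[Section~12]{polar}. Hence the principal isotropy group is $\Sp(2)\times\Delta\Sp(1)$, where the diagonal $\Sp(1)$ acts on the last two coordinates of $\C^6$. The standard subgroup $\SU(4)\subset\SU(6)$ is conjugate in $\LE_6$ to $\Spin(6)\subset\LF_4$, so it has a fixed point. It is not conjugate in $\SU(6)$ to a subgroup of $\Sp(3)$. So the other singular isotropy group is $\SU(4)\times\Delta\Sp(1)$, with slice $\R^6$.

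Now $L$ is transitive on $\SU(6)/\Sp(3)$, with slice $\H^2\oplus E$. Its orbits in the other orbits of $\SU(6)\cdot\Sp(1)$ correspond to those of $\Sp(2)$ or $\SU(4)$ on $\SU(6)/\SU(5)=\eS^{11}\subset\C^4\oplus\C^2$. They are parametrized by $B\subset\C^2$. The nontrivial slices which occur are $\H^2$ for $\Sp(2)$, $\C^3$ for $\SU(3)$, and $\C^4\oplus\R^6$ for $\SU(4)$.

\smallskip
In all cases the slice of $L$ is $V_0\oplus V_1\oplus\dots\oplus V_s$, where $V_0$ is trivial, the other summands are inequivalent, and the orbits in their sum are products of spheres. In the slice of $H=L\cdot Z$, the summand $V_0$ is replaced by a submodule. The orbits of $H_p$ are the products of its orbits in this submodule with the same spheres. Up to trivial summands, the submodule is a slice representation of $Z$ on $E$, and $E$ itself occurs. So $H$ is infinitesimally polar if and only if $Z$ is polar on~$E$. The cohomogeneity is that of $Z$ on $E$, increased by one in Nos.~2 and~6.

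A torus is polar if and only if its nonzero weights on $\C^j$ are linearly independent. A non-abelian polar subgroup of $\U(3)$ contains $\SU(2)$ or is $\SO(3)\cdot\U(1)$. Its cohomogeneity is at most two unless it fixes a coordinate. A non-abelian subgroup of $\U(2)$ is transitive on $\eS^3$. This gives the groups $Z$ in the table.

Finally, each $H$ lies in a group acting with cohomogeneity one. By \cite[Corollary~D]{hl} its action is therefore not hyperpolar, and by \cite[Theorem~1.1]{lytchak} it is not polar.
\end{proof}

\begin{remark}
In \cite[Section~12]{polar}, the slice representation of $\SU(5)\cdot T^2$ on $\H^2\oplus\C^2$ is said to be non-polar. It is polar, by the above. The conclusion drawn there, that the action is not polar, is correct.
\end{remark}

\section{Criteria for infinitesimal polarity}\label{Crit}

From now on $M=G/K$ is as in Theorem~\ref{Main}, except in the proof of Theorem~\ref{Sub}. If $H\subset H_1$, then the normal space of the $H_1$-orbit at $p$ is a submodule of the slice representation of $H_p$. So $H_p$ acts polarly on it whenever $H$ is infinitesimally polar. For the same reason, infinitesimal polarity passes to invariant submanifolds.

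\begin{proposition}\label{Bound}
Let $H$ act infinitesimally polarly, and let $S\subset H_p$ be a torus. Then
\[
c(S,p)\le\ph(H)-2(\rk H-\rk H_p).
\]
\end{proposition}

\begin{proof}
We may assume that $S$ is a maximal torus of $H_p$. Its fixed space in $\h/\h_p$ has dimension at least $\rk H-\rk H_p$. On the slice it has at most $\ph(H_p)$ nonzero weights by Lemma~\ref{WeightBound}. Add the two estimates.
\end{proof}

\begin{lemma}\label{Abelian}
An infinitesimally polar action of a torus on $M$ is almost free.
\end{lemma}

\begin{proof}
The group $H_p$ acts trivially on the tangent space of the orbit, hence polarly on $T_pM$. If it were nontrivial, it would have the same orbits as $K$ by Theorem~\ref{Simons}. But a torus cannot act irreducibly on $T_pM$.
\end{proof}

The next two lemmas concern subgroups of groups acting with cohomogeneity one.

\begin{lemma}\label{Double}
Let $M$, $H_1$, $N$ be as below. If $H\subset H_1$ acts infinitesimally polarly on $M$, then $H'$ acts transitively or trivially on $N$.
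\[\small
\begin{array}{|c|c|c|c|}\hline
M & H_1 & N & \nu\\ \hline\hline
\SU(n)/\SO(n) & \eS(\U(n-1)\times\U(1)) & \SU(n-1)/\SO(n-1) & \R^{n-1}\\
\SU(2m)/\Sp(m) & \eS(\U(2m-2)\times\U(2)) & \SU(2m-2)/\Sp(m-1) & \H^{m-1}\\
\LE_6/\LF_4 & \SU(6)\cdot\Sp(1) & \SU(6)/\Sp(3) & \H^3\\
\LE_6/\LF_4 & \Spin(10)\cdot\U(1) & \eS^9 & \R^{16}\\ \hline
\end{array}
\]
\end{lemma}

\begin{proof}
There is an orbit $H_1\cdot p$ with normal space $\nu$ which is locally $N$ or $N\times\R$, where $N=H_1'\cdot p$. The tangent space of $N$ embeds equivariantly into the symmetric endomorphisms of $\nu$. It consists of traceless Hermitian matrices in the first three cases, and acts by Clifford multiplication in the last. Write $Q_A$ for the endomorphism given by the $N$-component of $A\in T_p(H_1\cdot p)$.

Apply Lemma~\ref{Product} to the invariant $\langle Q_Aw,w\rangle$, where $A$ is normal to $H\cdot p$ and $w\in\nu$. It shows that $H_p$ fixes all such $A$. The group $H'_p$ also fixes the vectors induced by the centre of $H$. Hence all slice representations of $H'$ on $N$ are trivial.

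If $H'$ acts nontrivially on $N$, then it induces a nonzero Killing field with a zero. This follows from Lemma~\ref{TorusS}(i), and for $\eS^9$ from the fact that a real representation of $\SU(2)$ of degree $10$ has a zero weight. By Corollary~\ref{Zero}, $H'$ is then transitive.
\end{proof}

Now let $V=\K^n$, where $\K=\R$, $\C$ or $\H$, and $M=\Gr_k(V)$. The tangent space at $W$ is $\Hom_\K(W,W^\perp)$.

\begin{lemma}\label{Line}
Let $H$ preserve a decomposition $V=V'\oplus\K$ and act infinitesimally polarly on $M$. Let $W\subset V'$ have dimension $j\in\{k,k-1\}$, let $W^\perp$ be its complement in $V'$, and let $A\in\Hom_\K(W,W^\perp)$ be normal to the $H$-orbit in $\Gr_j(V')$. Then $H_W$ commutes with $A^*A$ if $j=k$, and with $AA^*$ if $j=k-1$.
\end{lemma}

\begin{proof}
The normal space of $\Gr_j(V')$ in $M$ is $\Hom_\K(\K,W)$ or $\Hom_\K(\K,W^\perp)$, respectively. Apply Lemma~\ref{Product} to $|Aw|^2$ or $|A^*w|^2$.
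\end{proof}

The last criterion deals with tensor products. Let $\D=\R$, $\C$ or $\H$, and suppose that $V=A\otimes_\D B$, where $B=\D^q$ and $A$ is a $\K$-vector space with a commuting action of $\D$. Suppose that $H\subset\U(A)\cdot\U(B)$, where $\U(\,\cdot\,)$ denotes the connected group of isometries preserving these structures.

For $W\in M$, let $B_0\subset B$ be the smallest $\D$-subspace with $W\subset A\otimes B_0$, and let $B_1=B_0^\perp$. Contraction embeds $B_0^*$ into $\Hom_\K(W,A)$. Let $E$ be the orthogonal complement of its image. Then $E\otimes_\D B_1\subset T_WM$ is invariant under $H_W$ and normal to the orbit of $\U(A)\cdot\U(B)$.

\begin{lemma}\label{Tensor}
Assume that $\dim_\D B_1\ge2$. Assume that $H_W$ contains either a nontrivial subgroup of $\U(B)$ fixing $B_0$ pointwise, or a circle of $\U(A)$, which is to be non-scalar if $\K=\C$. Then $H$ is not infinitesimally polar in any of the following cases.
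\begin{enumerate}
\item[(a)] $W$ contains $x_1\otimes b$ and $x_2\otimes b$, where $b,x_1,x_2$ are unit vectors and $x_1,x_2$ are orthogonal over $\K$ and over $\D$.
\item[(b)] $\K=\R$, $A=\D=\H$, and $W$ contains $1\otimes b$, $i\otimes b$, $j\otimes b$ for a unit vector~$b$.
\item[(c)] $\K=A=\H$, $\D=\R$, and $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $\dim_\D E\ge2$, and $\dim E\ge3$ if $\D=\R$. So $\U(E)\cdot\U(B_1)$ acts irreducibly on $E\otimes B_1$ and is not transitive on the sphere. The group $H_W$ acts through it. This action is nontrivial; in the second alternative, note that the circle fixes $B_0^*$ but not all of $\Hom_\K(W,A)$. If it is polar, then by Theorem~\ref{Simons} it is transitive on the decomposable unit tensors $e\otimes b'$.

But $H_W$ preserves the rank of linear maps $W\to W^\perp$. We exhibit elements of $E$ of different ranks, suppressing $b$ and extending by zero. In case~(a), take $x_1\mapsto x_2$ and $(x_1,x_2)\mapsto(x_2,x_1)$. In case~(b), take $(1,i,j)\mapsto(1,-i,0)$ and $(1,i,j)\mapsto(1,i,-2j)$. In case~(c) we have $E=\im\H\otimes_\R B_0^*$, and we use instead the rank in this tensor product, which is also preserved.
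\end{proof}

We will mostly apply this to a \emph{staircase}
\[
W=A\otimes b_1\oplus\dots\oplus A\otimes b_{j-1}\oplus A_1\otimes b_j,\qquad j=\lceil k/\dim_\K A\rceil,
\]
where the $b_i$ are orthonormal and $A_1\subset A$ is a $\K$-subspace. If $k\le n/2$, then $j\le\lceil q/2\rceil$. So $\dim B_1\ge2$ whenever $q\ge4$.

\section{Subactions of Hermann actions}\label{Hermann}

\begin{proof}[Proof of Theorem~\ref{Sub}]
Let $\Sigma$ be a section of $H_1$, which we identify locally with its Euclidean universal cover. The singular points form a family of hyperplanes, called walls. The reflections in the walls generate an affine Weyl group, which is irreducible by \cite[Theorem~B]{hl}.

For $q\in\Sigma$ let $\nu_q$ be the normal space of the $H_1$-orbit. It is a polar representation of $(H_1)_q$, whose Weyl group is generated by the reflections in the walls through $q$. Let $\fl_q$, $\fl_w$ and $\z$ be the algebras of those elements of $\h_1$ which vanish at $q$, on a wall $w$, and on $\Sigma$, respectively. For a generic point $q$ of $w$ we have $\fl_q=\fl_w$. The root space decomposition of the representation in Theorem~\ref{Dadok} shows that
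\begin{equation}\label{Roots}
\fl_q=\z+\sum_{w\ni q}\fl_w .
\end{equation}
Call a wall $w$ \emph{active} if $\h\cap\fl_w\not\subset\z$. We will use the following observation. Suppose that the nontrivial part of $\nu_q$ is irreducible of cohomogeneity at least two, and that $H_q$ acts nontrivially on it. Then $\fl_q=\h_q+\z$ by Theorem~\ref{Simons}. Intersecting with $\fl_w\supset\z$, we get
\begin{equation}\label{Full}
\fl_w=(\h\cap\fl_w)+\z
\end{equation}
for all walls $w$ through $q$. In particular, these walls are active.

\emph{Step 1. If $H$ does not act almost freely, then some section has an active wall.} By Corollary~\ref{Zero} there is a point $p$ at which $H_p$ acts nontrivially on an irreducible summand $V_1$ of the $(H_1)_p$-module $\nu_p$. Let $v$ be a short regular vector of the complement of $V_1$, and let $q=\exp v$. Then $V_1$ is the nontrivial part of $\nu_q$. By Lemma~\ref{Product}, $H_q$ has the same orbits on $V_1$ as $H_p$. If $V_1$ has cohomogeneity at least two, the observation applies. Otherwise choose $\Sigma$ through $q$ tangent to a vector of $V_1$ which is moved by $H_q$. Then $q$ lies on a single wall, and this wall is active.

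\emph{Step 2. Equation \eqref{Full} holds for all walls of this section.} Let $w$ be active, and let $w'$ be neither parallel nor orthogonal to $w$. At a generic point $q\in w\cap w'$, the Weyl group is an irreducible dihedral group. So the nontrivial part of $\nu_q$ is irreducible of cohomogeneity two. An element of $\h\cap\fl_w$ which is not in $\z$ acts nontrivially on it. Hence \eqref{Full} holds for $w$ and $w'$, and $w'$ is active. As the affine Weyl group is irreducible of rank at least two, any two walls are joined by a chain of such pairs.

\emph{Step 3.} By \eqref{Roots} and \eqref{Full} we have $\fl_q=\h_q+\z$ for all $q\in\Sigma$. Therefore $\nu_q=H_q\cdot T_q\Sigma$, and no geodesic which is horizontal for $H_1$ can leave $H\cdot\Sigma$. By Theorem~\ref{Dual}, $H\cdot\Sigma$ is the whole space. Thus $H$ and $H_1$ have the same cohomogeneity. So they have the same principal orbits, and by passing to limits the same orbits.
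\end{proof}

We call an action \emph{special} if it is infinitesimally polar but satisfies none of (i)--(iii) in Theorem~\ref{Main}. Theorem~\ref{Sub} and Lemma~\ref{Abelian} give the following.

\begin{corollary}\label{Reduce}
If the action of $H$ is special, then $H$ is not abelian, and $H$ lies in no symmetric subgroup which acts on $M$ with cohomogeneity at least two.
\end{corollary}

The cohomogeneities of the Hermann actions are listed in \cite[Table~3]{polar}. The corollary applies to $K$ itself and to the groups below. Here $P_e$ is the stabilizer of an $e$-dimensional subspace of the standard module of~$G$.
\[\small
\begin{array}{|l|l|}\hline
M & \text{Symmetric subgroups of cohomogeneity}\ge2\\ \hline\hline
\Gr_k(\R^n) & P_e\ (2\le e\le n-2);\ \U(n/2)\ (k\ge4);\ \Sp(2)\cdot\Sp(1)\ (n=8,\ k=3)\\
\Gr_k(\C^n) & P_e\ (2\le e\le n-2);\ \SO(n)\\
\Gr_k(\H^n),\ \Sp(n)/\U(n) & P_e\ (2\le e\le n-2);\ \U(n)\\
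\SU(n)/\SO(n) & P_e\ (2\le e\le n-2);\ \Sp(n/2)\ (n\ge6)\\
\SO(2m)/\U(m),\ m\ge5 & P_e\ (4\le e\le2m-4);\ \text{all }{\rm O}(2m)\text{-conjugates of }\U(m)\\
\SU(2m)/\Sp(m),\ m\ge3 & P_e\ (4\le e\le2m-4);\ \SO(2m)\\ \hline
\end{array}
\]
On the exceptional spaces it applies to all symmetric subgroups, with the following exceptions, which have cohomogeneity one:
\begin{itemize}
\item $\LF_4$ on $\LE_6/\SU(6)\Sp(1)$ and on $\LE_6/\Spin(10)\U(1)$;
\item $\SU(6)\cdot\Sp(1)$ and $\Spin(10)\cdot\U(1)$ on $\LE_6/\LF_4$;
\item $\Spin(9)$ on $\LF_4/\Sp(3)\Sp(1)$.
\end{itemize}

\section{Actions on the Grassmannians}\label{Grass}

Let $M=\Gr_k(V)$, where $V=\K^n$ and $2\le k\le n/2$. For $\K=\R$ we assume $n\ge7$; the smaller real Grassmannians are $\Sp(2)/\U(2)$, $\Gr_2(\C^4)$ and $\SU(4)/\SO(4)$. If the action of $H$ is special, then by Corollary~\ref{Reduce} either $V$ is irreducible, or $V=V'\oplus\K$ with $V'$ irreducible of dimension $d=n-1$. In the second case $H$ also acts infinitesimally polarly on $\Gr_k(V')$.

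\begin{proposition}\label{CG}
There is no special action on a complex Grassmannian.
\end{proposition}

\begin{proof}
We first show that an irreducible infinitesimally polar subgroup $H\subset\SU(n)$ is $\SU(n)$ or $\Sp(n/2)$, or lies in $\SO(n)$. The module $V$ has four simple weights. Indeed, either there are four extreme weights, or $V$ is a symmetric power for $\SU(2)$ or $\SU(3)$. Let $W$ be a $T$-invariant subspace which contains two of the four weight lines and is orthogonal to the other two. Then
\[
\ph(H)\ge c(T,W)\ge4(n-k)+4(k-2)=4n-8 .
\]
If $H$ is simple, the claim follows from Lemma~\ref{Low}(i). Otherwise $V=A\otimes B$ with dimensions $2\le p\le q$. For $q=2$ we have $H=\SO(4)$. For $q=3$ we have $\ph(H)\le14<16$ or $\ph(H)\le20<28$. For $q\ge4$, apply Lemma~\ref{Tensor}(a) to a staircase in which $A_1$ is a sum of weight lines. This proves the claim, and by Corollary~\ref{Reduce} the action is not special.

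Now let $V=V'\oplus\C$. By the above, $H'$ is $\SU(d)$ or $\Sp(l)$ with $d=2l$, or lies in $\SO(d)$. For $d=3$ this is clear. The group $\SU(d)$ has cohomogeneity at most two. In the other cases let $j$ be the even one of the numbers $k$ and $k-1$.

If $H'\subset\SO(d)$, take $W\subset V'$ of dimension $j$, defined over $\R$ and $T$-invariant. We can arrange that a maximal torus of $H'$ acts nontrivially on $W$ if $j=k$, and on $W^\perp$ if $j=k-1$. All purely imaginary maps $A\colon W\to W^\perp$ are normal to the orbit. By Lemma~\ref{Line}, the torus preserves every real line in $W$ or $W^\perp$, respectively. This is a contradiction.

If $H'=\Sp(l)$ and $k=2$, then $H'$ is transitive on $\Gr_1(V')$, with slice $\H^{l-1}\oplus\C$ of cohomogeneity two. If $k\ge3$, take a quaternionic subspace $W$ of complex dimension $j$. The maps in $i\Hom_\H(W,W^\perp)$ are normal to the orbit. So $\Sp(W)\times\Sp(W^\perp)$ preserves every quaternionic line in $W$ if $j=k$, and in $W^\perp$ if $j=k-1$. But the space in question has quaternionic dimension at least two.
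\end{proof}

\begin{proposition}\label{QG}
There is no special action on a quaternionic Grassmannian.
\end{proposition}

\begin{proof}
Let $H$ be infinitesimally polar and irreducible on $V$, and not contained in a conjugate of $\U(n)$. We show that $H=\Sp(n)$. The module $V$ is irreducible over $\C$, and it has two quaternionic weight lines with simple weights. Take a $T$-invariant $W$ containing one of them and orthogonal to the other. Then
\[
\ph(H)\ge4(n-k)+4(k-1)=4n-4 .
\]
If $H$ is simple and non-standard, Lemma~\ref{Low}(iii) shows that all weights are simple. So $c(T,W)=\dim M\ge8n-16>\ph(H)$, which is impossible.

If $H$ is not simple, then $V=\R^p\otimes\H^q$ with $p\ge3$. For $p\ge4$, apply Lemma~\ref{Tensor}(a) or~(c) with $A=\H^q$ and $B=\R^p$, to a staircase in which $A_1$ is a sum of weight lines. For $p=3$, the factor $L$ acting on $\H^q$ satisfies $\ph(L)\ge12q-8$, where $q\ge2$. This forces $q\ge4$. It also forces $L$ to be simple, since a subgroup of $\SO(a)\cdot\Sp(b)$ with $ab=q$ and $a\ge3$ may be absorbed into a decomposition with $p\ge4$. So $L=\Sp(q)$ by Lemma~\ref{Low}(i). Now apply Lemma~\ref{Tensor}(a) with $\D=\H$, $B=\H^q$ and $A=\R^3\otimes\H$.

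Let $V=V'\oplus\H$, and let $L$ be the image of $H$ in $\Sp(d)$. If $L=\Sp(d)$, the cohomogeneity is one. If $L\subset\U(d)$, let $W$ be the quaternionic span of a sum $E$ of $k$ weight lines of $\C^d$. The maps $W\to W^\perp$ orthogonal to the complex linear ones are normal to the orbit. By Lemma~\ref{Line}, $T$ acts on $E$ by scalars. As $E$ is arbitrary, all weights of $\C^d$ are equal, contradicting irreducibility.

By the first part, this leaves only $d=3$, with $L=\SU(2)$ or $\SO(3)\cdot\Sp(1)$. The weights of the three weight lines of $V'$ are distinct up to sign. So we can choose a $T$-invariant $W$ with $c(T,W)=16$, whereas $\ph(H)\le12$.
\end{proof}

\begin{lemma}\label{RealIrr}
Let $H\subset\SO(d)$, $d\ge6$, be irreducible and act infinitesimally polarly on $\Gr_k(\R^d)$, where $2\le k\le d/2$.
\begin{enumerate}
\item[(i)] If $H$ is absolutely irreducible, then $H$ is $\SO(d)$, $\LG_2$, $\Spin(7)$ or $\Sp(2)\cdot\Sp(1)$, or $k=2$ and $H$ is $\Spin(9)$ or $\Sp(l)\cdot\Sp(1)$.
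\item[(ii)] If $H\subset\U(m)$, $d=2m$, $k\le3$, and the action is not almost free, then $H'=\SU(m)$, or $H'=\Sp(l)$ with $m=2l$. If $k=3$, the latter requires $l=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Dimension estimates.} We show that
\begin{equation}\label{Est}
\ph(H)\ge2d-4\ \text{ in (i)},\qquad \ph(H')\ge4m-12+2k\ \text{ in (ii)}.
\end{equation}
In (i) there are two weight planes $P$, $P'$ with simple weights. If $k$ is even or $0$ is a weight, there is a $T$-invariant $W$ containing $P$ and orthogonal to $P'$. Then $c(T,W)\ge2(d-k)+2(k-2)=2d-4$.

Suppose that $k$ is odd and that we are in (ii), or in (i) without zero weight. Choose a weight plane $P_0$, with weight zero if possible. Let $S$ be the identity component of the kernel of its weight. If $S$ is trivial, then $\rk H=1$ and the action is almost free. This is excluded in (ii), and it cannot happen in~(i), since $\SU(2)$ would have a zero weight. So $S$ acts nontrivially on some weight plane $P$. If $k\ge5$, it acts nontrivially on a second plane $P'$, because the Weyl group moves the line spanned by any weight, so that such a line carries at most half of the weights.

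Split $P_0$ into orthogonal lines $\ell$, $\ell'$. Let $W$ be the sum of $\ell$, $P$ and further weight planes other than $P'$. For each weight plane $Q\subset W^\perp$, the module $(\ell\oplus P)\otimes Q$ has at least four nonzero $S$-weights. So does $Q\otimes(\ell'\oplus P')$ for each weight plane $Q\subset W$ other than $P$. Adding $P\otimes\ell'$, we get $c(S,W)\ge2d-6$. If $0$ is not a weight, then $T$ has no fixed point, and Proposition~\ref{Bound} gives $\ph(H)\ge2d-4$. If $0$ is a weight, then $H=H'$. In both cases \eqref{Est} follows.

In (ii) with $k=2$, let $W$ be the line of the highest weight $\lambda$. The weights of the tangent space are $\pm(\mu\pm\lambda)$, where $\mu\ne\lambda$ runs through the weights of $\C^m$. At most two of them vanish, so $\ph(H)\ge4m-6$.

\smallskip
\emph{Case (i), $H$ simple.} By Lemma~\ref{Low}(ii) we only have to consider $\Sp(3)$, $\LF_4$ and $\Spin(9)$. For the first two groups, the nonzero weights are simple and $0$ has multiplicity two. So $c(T,W)\ge\dim M-1>\ph(H)$ if $k\ge3$. For $k=2$ take the plane of the highest weight. Removing the roots from the tangent weights shows that the isotropy group is $\U(1)\cdot\SO(4)$ or $\U(1)\cdot\Spin(7)$. The slice is $\C\oplus\C^4$ or $\C\oplus\C^8$, where $\U(1)$ has weights $2$ and $3$ on the two summands. It has the mixed invariant ${\rm Re}\,(\bar u^3\sum w_i^2)$.

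For $\Spin(9)$, the eight weight planes are pairwise inequivalent under $T$ and under the torus $S$ above. So for $k\ge4$ there are at least $\dim M-1\ge47>40$ nonzero weights. For $k=3$, a subspace of a half-spin module of $\Spin(8)$ has isotropy group $\Sp(1)\cdot\Sp(2)$. Its slice is the real form of $\eS^3\C^2\otimes\C^4$, which is not polar \cite{dadok}, \cite[Section~9]{polar}.

\smallskip
\emph{Case (i), $H$ not simple.} Suppose that $\R^d=A\otimes_\R B$, with dimensions $3\le p\le q$. If $q=3$, then $\ph(H)=8$ contradicts \eqref{Est}. For $q\ge4$, apply Lemma~\ref{Tensor}(a) to a staircase. We can choose $A_1$ invariant under a circle in the factor of $H$ acting on $A$, because this factor has a zero weight or has rank at least two.

If there is no such decomposition, then $H$ has exactly two simple factors, acting on $\H^p\otimes_\H\H^q$ with $p\le q$. By \eqref{Est}, the factor acting on $\H^q$ has $\ph\ge8pq-4-2p(p+1)\ge8q-8$. So it is $\Sp(q)$ by Lemma~\ref{Low}(i). Let $p\ge2$. For $(p,q)=(2,2),(2,3),(3,3)$ we have $\ph(H)\le24,36,48$, contradicting \eqref{Est}. For $q\ge4$, Lemma~\ref{Tensor}(a) applies.

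Thus $H=\Sp(1)\cdot\Sp(q)$. If $q\ge3$ and $k\ge3$, then Lemma~\ref{Tensor}(b) applies, unless $q=3$ and $k\in\{5,6\}$. In these two cases the six weight planes are pairwise inequivalent under $S$ or $T$. So there are at least $34$ nonzero weights, while $\ph(H)=28$.

\smallskip
\emph{Case (ii).} Suppose that $\C^m=A\otimes B$, where both factors are nontrivial and the factor of $H'$ acting on $B$ has rank at least two. Take a weight vector $b\in B$, and $W\subset A\otimes b$ as in Lemma~\ref{Tensor}(a). A circle in that factor fixes $b$, so the lemma applies. Hence $H'$ is simple or has two factors $\SU(2)$. By \eqref{Est} and Lemma~\ref{Low}(i), $H'$ is $\SU(m)$ or $\Sp(l)$, or lies in $\SO(m)$.

In the last case $H=\SO(2)\cdot H'$ acts on $\R^2\otimes\R^m$, and we use Lemma~\ref{Tensor}(a) with $A=\R^2$. For $k=2$, the staircase is preserved by $\SO(2)$. For $k=3$, \eqref{Est} forces $H'=\SO(m)$ with $m\ge6$, and the staircase is preserved by $\SO(m-2)$. Finally, if $H'=\Sp(l)$ with $l\ge3$ and $k=3$, then Lemma~\ref{Tensor}(b) applies.
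\end{proof}

\begin{proposition}\label{RG}
The special actions on $\Gr_k(\R^n)$, $n\ge7$, are Nos.~1 and~2 of Table~\ref{TMain}.
\end{proposition}

\begin{proof}
Let $V$ be irreducible. The actions in Lemma~\ref{RealIrr}(i) are Hermann actions or have cohomogeneity at most one \cite{hyperpolar}. If $H\subset\U(m)$, then $k\le3$ by Corollary~\ref{Reduce}, and Lemma~\ref{RealIrr}(ii) applies. The group $\SU(m)$ has cohomogeneity at most two. For $k=3$, the case $H'=\Sp(2)$ is excluded by Corollary~\ref{Reduce}. For $k=2$, the group $\Sp(l)\cdot\U(1)$ has cohomogeneity two, and $\Sp(l)$ is No.~1.

Let $V=V'\oplus\R$ and $H\subset\U(m)$, where $d=2m$. If $k\ge3$, let $W\subset V'$ be a sum of $\lfloor k/2\rfloor$ complex weight lines. The antilinear maps $W\to W^\perp$ are normal to the orbit. By Lemma~\ref{Line}, $T$ acts by complex scalars on $W$ if $k$ is even, and on $W^\perp$ if $k$ is odd. The space in question has complex dimension at least two. So all weights of $\C^m$ are equal, which is absurd. Hence $k=2$, and Lemma~\ref{RealIrr}(ii) applies to $V'$. If $H'=\SU(m)$, the cohomogeneity is two. If $H'=\Sp(l)$, we obtain No.~2.

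It remains to consider the groups of Lemma~\ref{RealIrr}(i) on $V'$. The group $\SO(d)$ has cohomogeneity one. In the following cases $H$ is transitive on $\Gr_{k-1}(V')$, and its slice representation there has cohomogeneity at most two.
\[\small
\begin{array}{|c|c|c|}\hline
H & k & \text{Slice}\\ \hline\hline
\LG_2 & 2,\ 3 & \R^6,\ \ \R\oplus\C^2\\
\Spin(7) & 2,\ 3,\ 4 & \R^7,\ \ \C^3,\ \ \R\oplus\R^4\\
\Spin(9) & 2 & \R^7\oplus\R^8\\
\Sp(l)\cdot\Sp(1) & 2 & \R^3\oplus\H^{l-1}\\ \hline
\end{array}
\]
For $\LG_2$ and $k=4$, the slice at a coassociative subspace consists of two copies of the standard module of $\SO(4)$, so it is not polar. For $\Sp(2)\cdot\Sp(1)$ and $k=3,4$, we have $c(T,W)=\dim M\ge18>\ph(H)$.
\end{proof}

\section{Actions on the other classical spaces}\label{Struct}

In this section $V$ is the standard module of $G$.

\begin{proposition}\label{CI}
The only special action on $\Sp(n)/\U(n)$, $n\ge2$, is No.~3 of Table~\ref{TMain}.
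\end{proposition}

\begin{proof}
If $n=2$ and $V$ is reducible, then $H\subset\Sp(1)\times\Sp(1)$ contains one of the factors or lies in a conjugate of $\U(2)$. In all other cases $V=V'$ or $V=V'\oplus\H$, where $V'$ is irreducible of dimension $d\ge2$. Let $L$ be the image of $H$ in $\Sp(d)$.

If $L\subset\U(d)$, then $V=V'\oplus\H$ by Corollary~\ref{Reduce}. There is a fixed point of $T$ at which the slice contains $\eS^2\C^d\oplus(\C^d\otimes\C)$. Lemma~\ref{Product}, applied to $|A\bar w|^2$, shows that $T$ acts on $\C^d$ by scalars. This contradicts irreducibility.

So $V'$ is irreducible over $\C$, and it has no zero weight. Choose a $T$-invariant complex structure whose weights are nonnegative on a generic element of the Lie algebra of $T$. Then $\eS^2\C^d$ contributes $d(d+1)$ nonzero weights to the tangent space. If $V\ne V'$, there are $2d\ge4$ further ones, and $\ph(H)\le\ph(L)+4$. Hence $\ph(L)\ge d(d+1)$.

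This inequality fails for subgroups of $\SO(p)\cdot\Sp(q)$ with $p\ge3$ and $pq=d$. It fails for non-standard simple groups, by Lemma~\ref{Low}(iii) if $d\ge3$ and because $\ph(\SU(2))=4$ if $d=2$. Thus $L=\Sp(d)$.

So in every case $H=\Sp(n-1)\cdot Z$ with $Z\subset\Sp(1)$. If $Z\ne1$, the cohomogeneity is at most two, by the proof of Proposition~\ref{Examples}.
\end{proof}

\begin{proposition}\label{DIII}
The only special action on $\SO(2m)/\U(m)$, $m\ge5$, is No.~4 of Table~\ref{TMain}.
\end{proposition}

\begin{proof}
By Corollary~\ref{Reduce}, $V=V'\oplus V''$, where $\dim V''\le3$ and $V'$ is irreducible of dimension $d\ge7$. It is absolutely irreducible, since otherwise $H$ would preserve a complex structure on $V$. Let $L$ be the image of $H$ in $\SO(d)$. Let $l$ be the number of weight planes in $V'$ with nonzero weight. By Lemma~\ref{TorusS}(ii), $d/3\le l\le d/2$.

At a $T$-invariant complex structure $p$ with weights $\mu_1,\dots,\mu_m$, the tangent weights are $\pm(\mu_i+\mu_j)$, $i<j$. Choose all $\mu_i$ nonnegative on a generic element. If the orientation is wrong, reverse a plane of weight zero if $d$ is odd, and the plane of the highest weight of $V'$ if $d$ is even. In any case $c(T,p)\ge l(2m-l-1)$. We have $H=L$ if $\dim V''\le1$, and $\ph(H)\le\ph(L)+4$ in general. It follows that
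\[
\ph(L)\ge l(d-l-1)\ge\tfrac29d^2-\tfrac13d .
\]
If $L$ is simple, this leaves only $\SO(d)$, $\LG_2$ and $\Spin(7)$. This is clear for $d=7$. For $d\ge8$ the estimate implies $\ph(L)\ge2d-4$, and it excludes the three other groups of Lemma~\ref{Low}(ii).

For a real tensor product we have $\ph(L)\le d^2/18+9/2$, which is too small. For a quaternionic tensor product of two simple factors we have $l=d/2$ and $\ph(L)\le d^2/8+d/2+4$. This leaves $d=8$, $m=5$. But then $c(T,p)=20$ and $\ph(H)\le18$.

Let $L=\LG_2$, so that $m=5$ and $H\subset\LG_2\times\SO(3)$. At a complex structure invariant under $\SU(3)\times\SO(2)$, the tangent space contains three copies of $\C^3$. Only one of them is tangent to the orbit, so $|\langle v,w\rangle|^2$ is a mixed invariant. For $L=\Spin(7)$, we have $m=5$, and $L$ has the isotropy group $\SU(4)$ with slice $\R^6\oplus\C^4$. So the cohomogeneity is at most two. Finally let $H=\SO(d)\times Z$. The cohomogeneity is at most two unless $d=2m-3$ and $Z=1$.
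\end{proof}

On $\SU(n)/\SO(n)$ and $\SU(2m)/\Sp(m)$, the complexified tangent space is $\eS^2V$ or $\Lambda^2V$, respectively, with a trivial summand removed. For an irreducible subgroup $L\subset\SU(d)$, let $R(L)$ be the number of nonzero weights of $S(L)$ on $\Lambda^2\C^d$.

\begin{lemma}\label{RL}
Let $L\ne\SU(d)$ be irreducible and not self-dual. Then $R(L)>\ph(L)$, unless $L=\SU(2)\otimes\SU(3)$.
\end{lemma}

\begin{proof}
If $m_\mu$ are the multiplicities of the $S(L)$-weights, then $2R(L)\ge d^2-d-\sum m_\mu^2$. By Lemma~\ref{TorusS}(ii), $\sum m_\mu^2\le d^2/2$. This sum is multiplicative for tensor products.

If $L$ is simple, we get $R(L)\ge d^2/4-d/2$, which exceeds $25d/8$ for $d\ge15$. The cases with $d\le14$ are $\eS^2\C^3$, $\eS^3\C^3$, $\eS^2\C^4$ and $\Lambda^2\C^5$, where $\ph(L)=10,10,18,28$. In the first and the last, $R(L)=12$ and $40$. In the other two, $R(L)\ge20$.

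If $L$ is not simple, then $R(L)\ge3d^2/8-d/2$ and $\ph(L)\le d^2/4+d/2+2$. This settles $d\ge10$. For $d=9$ we have $\ph(L)\le20<R(L)$. For $d=8$ we have $L=\SU(2)\otimes\SU(4)$ and $R(L)=24>22$. The case $d=6$ is the exception.
\end{proof}

\begin{proposition}\label{AI}
There is no special action on $\SU(n)/\SO(n)$, $n\ge3$.
\end{proposition}

\begin{proof}
If $V$ is reducible, it contains an invariant line by Corollary~\ref{Reduce}. Since $H'\neq1$, Lemma~\ref{Double} and the classification of transitive actions~\cite{onishchik} give $H'=\SU(n-1)$. So the cohomogeneity is at most two.

Let $V$ be irreducible. If it is self-dual, then Corollary~\ref{Reduce} leaves only $n=4$ and $H\subset\Sp(2)$. The group $\Sp(2)$ has cohomogeneity one. Its irreducible subgroup $\SU(2)$ has $8>4$ nonzero tangent weights. If $V$ is not self-dual, then Lemma~\ref{RL} contradicts Proposition~\ref{Bound} at a fixed point of $S(H)$. In the exceptional case of that lemma, $\eS^2V$ has $18>14$ nonzero weights.
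\end{proof}

\begin{proposition}\label{AII}
The special actions on $\SU(2m)/\Sp(m)$, $m\ge3$, are No.~5 of Table~\ref{TMain}.
\end{proposition}

\begin{proof}
By Proposition~\ref{Examples}, it suffices to show that $\SU(2m-3)$ is a normal subgroup of~$H$.

Suppose that $V$ has an invariant plane. By Lemma~\ref{Double} and \cite{onishchik}, the image of $H'$ on its complement is $\SU(2m-2)$, $\SU(2m-3)$ or trivial. In the first case the cohomogeneity is at most two, and in the second we are done. In the third case $H'=\SU(2)$ and the complement is a sum of invariant lines. Then Lemma~\ref{Double}, applied to the sum of two of these lines, gives a contradiction.

If there is no invariant plane, Corollary~\ref{Reduce} shows that $V=V'\oplus V''$, where $V'$ is irreducible of dimension $d\ge3$, and $V''$ is zero or irreducible of dimension $1$ or~$3$. Let $L$ be the image of $H'$ in $\SU(d)$, and let $S=S(H')$.

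\smallskip
\emph{The case $d=3$.} Here $V=\C^3\oplus\C^3$. If neither factor $\SU(3)$ lies in $H$, then $H'$ is $\SO(3)\times\SO(3)$, a diagonal $\SO(3)$, or a diagonal $\SU(3)$. In the first two cases $S$ has $12$ or $10$ nonzero tangent weights, while $\ph(H)\le10$ or $6$. In the third case the two summands are equivalent under $H'$, since otherwise $H\subset\U(3)\subset\Sp(3)$. Then $T$ has no fixed point, so the bound of Proposition~\ref{Bound} is at most $\ph(H)-2$. This number is $8$ if $H=H'$, and $10$ otherwise. The product of $S$ with the connected centre of $H$ has a fixed point, with $10$ or $12$ nonzero weights, respectively. This is a contradiction.

From now on $d\ge5$. If $L=\SU(d)$, then $H$ is transitive or we are done. So let $L\ne\SU(d)$.

\smallskip
\emph{$V'$ is self-dual.} If $d$ is even, then $V=V'$ and Corollary~\ref{Reduce} applies. Let $d=2l+1$, so that $L\subset\SO(d)$. Write $V'=E\oplus E^*\oplus\C$, where $E$ is an $S$-invariant isotropic subspace containing the highest weight vector. There is an $S$-invariant symplectic form $p$ on $V$ which pairs $E$ with $E^*$, and $\C$ with a line in $V''$. Let $H_1\supset H$ be the connected group of all elements preserving $V''$ and acting on $V'$ through $\SO(d)\cdot\U(1)$. Then $(H_1)_p$ acts on $E$ as $\U(l)$, and the normal space of $H_1\cdot p$ contains $\mathfrak{su}(l)\oplus\C^l$. Lemma~\ref{Product}, applied to $\langle iAw,w\rangle$, shows that $S$ acts on $E$ by scalars. This is impossible, since $l\ge2$ and the highest weight is simple.

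\smallskip
\emph{$V'$ is not self-dual.} If $V''=\C$, then $V'\otimes V''$ has at least two nonzero $S$-weights, and $\ph(H)\le\ph(L)+2$. If $V''=\C^3$, its $S$-weights are $0$ and $\pm\gamma\ne0$. So $V'\otimes V''\oplus\Lambda^2V''$ has at least $2d+2\ge12$ nonzero weights, and $\ph(H)\le\ph(L)+12$. Thus in all cases Proposition~\ref{Bound} gives $\ph(L)\ge R(L)$.

By Lemma~\ref{RL}, only $H=\SU(3)\cdot\SU(2)$ on $\C^3\otimes\C^2$ remains. Split $\C^3=\C^2\oplus\C$. On $\C^2\otimes\C^2$ take the product of the skew form on the first factor with a symmetric form on the second. On $\C\otimes\C^2$ take the skew form. The isotropy group of their sum is $\SU(2)\times\SO(2)$, where $\SU(2)\subset\SU(3)$. As an $\SU(2)$-module, the tangent space is $\mathfrak{su}(2)\oplus2\,\C^2$ plus a trivial summand. One copy of $\C^2$ is tangent to the orbit, and $\SO(2)$ acts on the other by scalars. So $\langle iAw,w\rangle$ is again a mixed invariant.
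\end{proof}

\section{Actions on the exceptional spaces}\label{Exc}

By Dynkin~\cite{dynkin}, the non-symmetric maximal connected subgroups of $\LE_6$ are of type $A_2A_2A_2$, $G_2A_2$, $G_2$ and $A_2$, with $\ph=30,26,16,10$. Those of $\LE_7$ are $F_4A_1$ and $A_5A_2$, with $\ph=60$ and $50$, and groups with $\ph\le40$. Those of $\LE_8$ have $\ph\le94$. A subgroup which centralizes a circle centralizes an involution of the adjoint group, and so lies in a symmetric subgroup.

\begin{proposition}\label{Inner}
There is no special action on an exceptional space with $\rk K=\rk G$.
\end{proposition}

\begin{proof}
Extend $T$ to a maximal torus of $G$, with root system $\Delta$. The roots vanishing on $T$ form a subsystem $\Delta_0$ of rank at most $\rk G-\rk H$. The Weyl group of $G$ permutes the fixed points of the maximal torus and is transitive on the roots of each length. Averaging over it, we find a fixed point $p$ with
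\[
c(T,p)\ge\dim M-\theta\,|\Delta_0| .
\]
Here $\theta$ is the largest proportion of roots of a given length which are weights of the tangent space. For $\LE_6$, $\LE_7$, $\LE_8$ we have $\theta=\dim M/|\Delta|$, and $\dim M\ge32,54,112$. A subsystem of rank $0,1,\dots,7$ has at most $0,2,6,12,24,40,72,126$ roots. For $\LF_4$ and $\LG_2$ we have $\theta=2/3$. In $\LF_4$, the system $\Delta_0$ has at most $18,8,2$ roots if $\rk H=1,2,3$. Proposition~\ref{Bound} gives these lower bounds for $\ph(H)$.
\[
\begin{array}{|c|cccccc|}\hline
\rk H & 1&2&3&4&5&\ge6\\ \hline\hline
\LG_2 & 7&8&&&&\\
\LF_4 & 16&23&27&28&&\\
\LE_6 & 15&22&27&30&32&32\\
\LE_7 & 24&37&44&49&52&54\\
\LE_8 & 54&79&94&101&107&107\\ \hline
\end{array}
\]
Groups of rank $1,2,3$ have $\ph\le4,16,24$. So $\rk H\ge4$, except for $G=\LG_2$, where $\rk H=2$.

\emph{$G=\LG_2$.} The proper subgroups of rank two with $\ph\ge8$ are $\SO(4)$ and $\SU(3)$. Both act hyperpolarly.

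\emph{$G=\LF_4$.} The proper subgroups of rank four with $\ph\ge28$ are $\Spin(8)$ and the two symmetric subgroups. The group $\Spin(9)$ has an orbit $\Gr_4(\R^9)$ with normal space $\H^2$. At a subspace containing the fixed vector of $\Spin(8)$, the isotropy group of $\Spin(8)$ is $\Sp(2)\cdot\Sp(1)$, and the slice is $\R^5\oplus\H^2$, cf.\ \cite[Section~12]{polar}. Clifford multiplication gives a mixed invariant.

\emph{$G=\LE_6$.} The table excludes all subgroups of the non-symmetric maximal subgroups. So $H\subset\LF_4$ by Corollary~\ref{Reduce}, and $\ph(H)\ge30$. The group $\LF_4$ has cohomogeneity one. The only other possibilities are $\Spin(9)$ and $\Spin(8)$, which lie in $\Spin(10)\cdot\U(1)$.

\emph{$G=\LE_7$.} By Corollary~\ref{Reduce}, $H$ lies in no symmetric subgroup. The table leaves only $H=\LF_4\cdot\SU(2)$. The estimate above then gives $\dim M\le63$, so $M=\LE_7/\LE_6\U(1)$. At a fixed point of $\LF_4\subset\LE_6$, the slice contains $\R^{26}\otimes\R^2$, cf.\ \cite[Section~10]{polar}. The isotropy group acts on it through $\LF_4\times\SO(2)$. Since $\LF_4$ is not transitive on $\eS^{25}$, this is not polar by Theorem~\ref{Simons}.

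\emph{$G=\LE_8$.} We have $\ph(H)\ge101$, so $H$ lies in a symmetric subgroup, and Corollary~\ref{Reduce} applies.
\end{proof}

\begin{proposition}\label{Outer}
There is no special action on $\LE_6/\Sp(4)$. The special actions on $\LE_6/\LF_4$ are No.~6 of Table~\ref{TMain}.
\end{proposition}

\begin{proof}
Suppose that $H$ lies in a symmetric subgroup. By Corollary~\ref{Reduce}, $M=\LE_6/\LF_4$ and we can use Lemma~\ref{Double}. If $H\subset\Spin(10)\cdot\U(1)$, then $H'$ is transitive on $\eS^9$, so it is $\Spin(10)$ or $\SU(5)$. If $H\subset\SU(6)\cdot\Sp(1)$, then $H$ contains $\SU(6)$ or $\SU(5)$, or $H'=\Sp(1)$. In the last case $H$ is contained in a conjugate of $\Spin(10)\cdot\U(1)$, which contradicts the previous case. The groups $\Spin(10)$ and $\SU(6)$ have cohomogeneity at most two. So $\SU(5)$ is normal in $H$. The two subgroups $\SU(5)$ which arise are conjugate in $\LE_6$, and Proposition~\ref{Examples} gives No.~6.

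Now suppose that $H$ lies in no symmetric subgroup. Then $H$ is semisimple and $\ph(H)\le30$. Let $S=S(H)$ and $s=\dim S$, and let $p$ be a fixed point of $S$. If $s=1$, then $H$ is of type $A_1$ or $A_2$, so $\ph(H)\le10$. The groups $\Sp(4)$ and $\LF_4$ have conjugate maximal tori. The roots of $\LF_4$ vanishing on $S$ form a subsystem of rank at most $4-s$.

On $\LE_6/\Sp(4)$, the nonzero tangent weights are $40$ of the roots of $\LF_4$. So $c(S,p)\ge22$ if $s=1$, and $c(S,p)\ge32$ if $s\ge2$. Both contradict Proposition~\ref{Bound}.

On $\LE_6/\LF_4$, they are the $24$ short roots. So $c(S,p)\ge12,18,22$ for $s=1$, $s=2$, $s\ge3$. Hence $\ph(H)\ge18$, and $H$ lies in $\SU(3)^3$ or in $\LG_2\cdot\SU(3)$.

A semisimple subgroup of $\SU(3)^3$ containing none of the three factors has $\ph\le14$. So in the first case $H$ contains a factor. This factor is conjugate to the subgroup of $\LF_4$ generated by a long root system $A_2$. At its fixed point, the slice contains $\C^3\otimes\C^3$, on which the isotropy group acts nontrivially through $\SU(3)\cdot\SU(3)$. This action preserves the determinant, so its orbits differ from those of $\U(3)\cdot\U(3)$. By Theorem~\ref{Simons} it is not polar.

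In the second case, consider the projection of $H$ to $\LG_2$. If it lies in $\SU(3)$, we are in the first case. If it lies in $\SO(4)$, then $H$ centralizes an involution. If it is the maximal subgroup $\SO(3)$, then $\ph(H)\le14$. So $H\supset\LG_2$. This group is conjugate to a subgroup of $\LF_4$, see \cite[Section~10]{polar}. At its fixed point, the slice contains $\R^7\otimes\R^3$, on which the isotropy group acts through $\LG_2\times\SO(3)$. Since $\LG_2$ is not transitive on $\Gr_3(\R^7)$, the orbits differ from those of $\SO(7)\times\SO(3)$. Again Theorem~\ref{Simons} shows that the slice representation is not polar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The actions in (i)--(iii) are infinitesimally polar, as explained in the introduction. Those in (iv) are infinitesimally polar and not polar by Proposition~\ref{Examples}.

Conversely, every space $M$ as in the theorem is isometric to one of those treated in Propositions~\ref{CG}, \ref{QG}, \ref{RG}, \ref{CI}, \ref{DIII}, \ref{AI}, \ref{AII}, \ref{Inner} and~\ref{Outer}; note that $\SO(8)/\U(4)=\Gr_2(\R^8)$. By these propositions, every special action appears in Table~\ref{TMain}.
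\end{proof}

\begin{thebibliography}{99}

\bibitem{ave} E.~M.~Andreev, E.~B.~Vinberg, A.~G.~Elashvili, \emph{Orbits of greatest dimension in semi-simple linear Lie groups}, Funct. Anal. Appl. \textbf{1} (1967), 257--261.

\bibitem{cr} N.~Caballero, D.~Rotmeister, \emph{Positively curved orbifolds from infinitesimally polar actions on $\Sp(2)$}, arXiv:2611.39759.

\bibitem{dadok} J.~Dadok, \emph{Polar coordinates induced by actions of compact Lie groups}, Trans. Amer. Math. Soc. \textbf{288} (1985), 125--137.

\bibitem{dynkin} E.~B.~Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Amer. Math. Soc. Transl. (2) \textbf{6} (1957), 111--244.

\bibitem{eh} J.-H.~Eschenburg, E.~Heintze, \emph{On the classification of polar representations}, Math. Z. \textbf{232} (1999), 391--398.

\bibitem{gk} C.~Gorodski, A.~Kollross, \emph{Some remarks on polar actions}, Ann. Global Anal. Geom. \textbf{49} (2016), 43--58.

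\bibitem{gkw} C.~Gorodski, A.~Kollross, B.~Wilking, \emph{Actions on positively curved manifolds and boundary in the orbit space}, arXiv:2112.00513.

\bibitem{gl} C.~Gorodski, A.~Lytchak, \emph{Isometric actions on spheres with an orbifold quotient}, Math. Ann. \textbf{365} (2016), 1041--1067.

\bibitem{hl} E.~Heintze, X.~Liu, \emph{A splitting theorem for isoparametric submanifolds in Hilbert space}, J. Differential Geom. \textbf{45} (1997), 319--335.

\bibitem{hsl} W.-Y.~Hsiang, H.~B.~Lawson, \emph{Minimal submanifolds of low cohomogeneity}, J. Differential Geom. \textbf{5} (1971), 1--38.

\bibitem{hyperpolar} A.~Kollross, \emph{A classification of hyperpolar and cohomogeneity one actions}, Trans. Amer. Math. Soc. \textbf{354} (2002), 571--612.

\bibitem{polar} A.~Kollross, \emph{Polar actions on symmetric spaces}, J. Differential Geom. \textbf{77} (2007), 425--482; arXiv:math/0506312.

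\bibitem{kl} A.~Kollross, A.~Lytchak, \emph{Polar actions on symmetric spaces of higher rank}, Bull. Lond. Math. Soc. \textbf{45} (2013), 341--350.

\bibitem{kp} A.~Kollross, F.~Podest\`a, \emph{Homogeneous spaces with polar isotropy}, Manuscripta Math. \textbf{110} (2003), 487--503.

\bibitem{lytchak} A.~Lytchak, \emph{Polar foliations of symmetric spaces}, Geom. Funct. Anal. \textbf{24} (2014), 1298--1315.

\bibitem{lt} A.~Lytchak, G.~Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. \textbf{85} (2010), 117--139.

\bibitem{onishchik} A.~L.~Onishchik, \emph{Topology of transitive transformation groups}, Johann Ambrosius Barth, Leipzig, 1994.

\bibitem{pt} R.~S.~Palais, C.-L.~Terng, \emph{A general theory of canonical forms}, Trans. Amer. Math. Soc. \textbf{300} (1987), 771--789.

\bibitem{puttmann} T.~P\"uttmann, \emph{Homogeneity rank and atoms of actions}, Ann. Global Anal. Geom. \textbf{22} (2002), 375--399.

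\bibitem{ss} R.~J.~M.~e~Silva, L.~D.~Speran\c{c}a, \emph{On the completeness of dual foliations on nonnegatively curved symmetric spaces}, Transform. Groups \textbf{27} (2022).

\bibitem{wilking} B.~Wilking, \emph{A duality theorem for Riemannian foliations in nonnegative sectional curvature}, Geom. Funct. Anal. \textbf{17} (2007), 1297--1320.

\end{thebibliography}

\end{document}
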